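# A weak equivalence principle test in one spinning drop on a suborbital rocket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a design and error analysis for a Galilean test of the weak equivalence principle that uses a single 1000 s drop on a suborbital flight. Two coaxial test masses spin with the payload, so the signal is modulated without stopping the drop to invert the instrument. We derive an estimator that removes the release errors, the known gravity gradient, and cubic drifts of the instrument's forces and offsets exactly. We also derive an upper bound on the gas noise that includes the enhancement by nearby walls. The statistical uncertainty is $4.6\times10^{-19}$. If the stated hardware requirements are met, the total is $\sigma(\eta)=6\times10^{-19}$, which is 17 times below the best published suborbital design. This is a projection, not a measurement.

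## 1. Introduction

According to the weak equivalence principle (WEP), bodies of different composition fall alike in a given gravitational field. Tests are reported in terms of

$$\eta=\frac{2(a_A-a_B)}{a_A+a_B}, \tag{1}$$

where $a_A$ and $a_B$ are the free-fall accelerations of two bodies. General relativity requires $\eta=0$, while many of its proposed extensions do not.

The best measurement is that of the MICROSCOPE satellite, $\eta(\mathrm{Ti,Pt})=[-1.5\pm2.3\,(\mathrm{stat})\pm1.5\,(\mathrm{syst})]\times10^{-15}$ [Touboul et al. 2022]. Several proposed satellites aim at $10^{-17}$ [Nobili and Anselmi 2018, Battelier et al. 2019], and the cryogenic STEP mission aims at $10^{-18}$ [Sumner et al. 2007]. Reasenberg and Phillips [2010] proposed to reach $10^{-16}$ on a sounding rocket. Their experiment, SR-POEM, makes eight 40 s drops and inverts the payload between them. Later versions use 120 s drops and project $2\times10^{-17}$ [Reasenberg et al. 2012] and $1\times10^{-17}$ [Patla 2014]. The last is the lowest suborbital projection that we know.

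Modulation by spin is an old idea. It is used in MICROSCOPE, in the GG proposal [Nobili and Anselmi 2018], and in a proposed balloon drop [Lorenzini et al. 2003], all with suspended masses. The closest earlier work is that of Lange [2001]. He proposed a free sphere inside a free shell in a spinning drag-free satellite, and noted that spin separates the signal from readout drift and reveals the centers of mass. His bodies spin at different rates, and added masses cancel the gravity gradient. He projects $3\times10^{-19}g$ to $4\times10^{-23}g$ for orbital runs of $10^4$ to $10^6$ s. We do not claim to surpass those figures.

Here we show how to go below $10^{-18}$ in one suborbital flight. The test masses rotate with the payload, which lets laser gauges of the SR-POEM type watch fixed spots on flat mirrors. The gravity gradient is removed in the analysis. Because the masses are never slewed, they can be heavy and far from the walls, which lowers the force noise.

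## 2. Instrument Design and Operation

We adopt an arc like that of Reasenberg et al. [2012]. Apogee is at geocentric distance $r=8370$ km, and the horizontal speed is at most 1 km/s. The drop occupies the $T=1000$ s centered on apogee. In this interval $r>7640$ km. The downward acceleration is at least 5.68 m s$^{-2}$, and its rms value is below 6.1 m s$^{-2}$.

After burnout, the payload axis $\mathbf n$ is set normal to the plane of the trajectory. The payload is spun about $\mathbf n$ at $\Omega=2\pi/(10\ \mathrm s)$ with the two test masses (TMs), A and B, caged. They are uncaged at an altitude of 400 km, about 225 s before the drop. An electrostatic suspension brings their centers of mass (CMs) together on the spin axis, damps their nutation, and matches their spin rates. It then stops acting in the plane normal to $\mathbf n$, which we call the measurement plane.

During the drop, micronewton gas thrusters of the kind flown on LISA Pathfinder [Armano et al. 2018] make the payload follow B in all six degrees of freedom. Two weak loops, with no gain at $\Omega$, hold the axial separation and the relative spin angle of the TMs. A WEP violation would make the TMs separate along the vertical. In the instrument frame, that separation rotates at $\Omega$, while forces and offsets of local origin are nearly constant.

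### 2.1. EP measurement sensitivity

Let $\mathbf x$ be the position of the CM of A relative to that of B, projected on the measurement plane and expressed in nonrotating axes. It obeys

$$\ddot{\mathbf x}-\Lambda\mathbf x=\eta\,\mathbf g+\mathbf a . \tag{2}$$

The symmetric matrix $\Lambda(t)$ is the in-plane part of Earth's gravity gradient $\Gamma$, plus the spin-averaged local stiffness. The latter is about $3\times10^{-7}$ s$^{-2}$ and comes mostly from the mutual attraction of the TMs. Thus $\|\Lambda\|<2.5\times10^{-6}$ s$^{-2}$. All other differential accelerations are collected in $\mathbf a$. The gauges report

$$\mathbf y=R^{-1}\mathbf x+\mathbf b+\boldsymbol\epsilon , \tag{3}$$

where $R(t)$ is rotation by $\Omega t$, $\mathbf b(t)$ is an unknown offset in the instrument frame, and $\boldsymbol\epsilon$ is the readout error.

We weight the data with a window that covers whole numbers of turns. Take four independent random variables, one uniform on $[0,T_e]$ and three uniform on $[0,\tau]$, with $T_e=850$ s and $\tau=50$ s. Define $W(t)$ as $T_e$ times the probability density of their sum. Then $W$ rises from 0 to 1 in the first 150 s and returns to 0 in the last 150 s. Both $W$ and $\dot W$ vanish at the ends. On each edge $\pm\dot W$ is a quadratic B-spline of unit area, which gives

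$$\int W\,dt=T_e,\qquad \int W^2dt\le T_e,\qquad \int\ddot W^2dt=\frac{2}{\tau^3},\qquad \int|\ddot W|\,dt=\frac3\tau .$$

Let $\mathbf u$ be the downward unit vector at apogee, and let $g_e=T_e^{-1}\int W\,\mathbf u\cdot\mathbf g\,dt\ge5.68$ m s$^{-2}$. Our estimator is

$$\hat\eta=\frac1{g_eT_e}\int(\ddot W\mathbf u-W\Lambda\mathbf u)\cdot R\,\mathbf y\,dt . \tag{4}$$

This is an application of the modulating-function method [Shinbrot 1957, Preisig and Rippin 1993]. We insert (3), integrate the $\ddot W\mathbf u\cdot\mathbf x$ term twice by parts, and use (2). The boundary terms vanish, leaving

$$g_eT_e(\hat\eta-\eta)=\int W\,\mathbf u\cdot\mathbf a\,dt+\int(\ddot W\mathbf u-W\Lambda\mathbf u)\cdot R(\mathbf b+\boldsymbol\epsilon)\,dt . \tag{5}$$

The initial position and velocity have dropped out, together with their amplification by the gravity gradient.

*Drifts.* Write in-plane vectors as complex numbers. For any quantity $q(t)$ in the instrument frame, define its synchronous part as $\langle q\rangle=T_e^{-1}\int We^{i\Omega t}q\,dt$. By (5), an acceleration $f(t)$ in that frame biases $\hat\eta$ by at most $|\langle f\rangle|/g_e$. For an interval $L$ containing whole turns, integration by parts gives

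$$\int_0^Le^{i\Omega s}q(t+s)\,ds=\frac{i}{\Omega}\int_0^L(e^{i\Omega s}-1)\,\dot q(t+s)\,ds .$$

The mean of $|e^{i\Omega s}-1|$ is $4/\pi$. Applying the identity to each of the four uniform variables yields

$$|\langle q\rangle|\le\Big(\frac4{\pi\Omega}\Big)^4\max|q^{(4)}|=(17\ \mathrm s^4)\max|q^{(4)}| . \tag{6}$$

Cubic drifts therefore cancel exactly. In particular, the error from the first half turn that concerned Lange [2001] is absent. In the $\ddot W$ term of (5), the offset acts as a force $\ddot b+2i\Omega\dot b-\Omega^2b$, so cubic drifts of $b$ cancel there too. The term in $\Lambda\mathbf b$ also obeys (6), and is negligible once the mean of $\mathbf y$ has been subtracted. For transients of $10^{-11}$ m s$^{-2}$ in $f$ and 50 pm in $b$, decaying in 300 s, the bias is $1\times10^{-20}$.

*Noise.* Let each component of $\mathbf a$ have white noise of one-sided spectral density $S$. Let each component of $\mathbf y$ have white noise with standard deviation $\sigma_0$ for a sampling time $\tau_0$. Equation (5) and the triangle inequality give

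$$g_e^2\,\sigma^2_{\rm stat}(\eta)\le\frac{S}{2T_e}+\frac{\sigma_0^2\tau_0}{T_e^2}\left(\sqrt{2/\tau^3}+\max\|\Lambda\|\sqrt{T_e}\right)^2 . \tag{7}$$

We take $S^{1/2}=1\times10^{-16}$ m s$^{-2}$ Hz$^{-1/2}$ (Section 2.3). We take $\sigma_0=0.2$ pm at $\tau_0=1$ s, twice the noise specified for the SR-POEM gauge. The two terms are then $5.9\times10^{-36}$ and $0.9\times10^{-36}$ m$^2$ s$^{-4}$, so

$$\sigma_{\rm stat}(\eta)\le4.6\times10^{-19}.$$

Little more can be gained at this noise level. Even with a perfect readout and exact knowledge of every applied force, one would only observe $\eta\mathbf g+\mathbf a$. For Gaussian noise, the Cramér–Rao bound is then

$$\sigma(\eta)\ge\Big(\frac2S\int g^2dt\Big)^{-1/2}>3.6\times10^{-19}. \tag{8}$$

Our estimator is within 30% of this limit, which applies to any schedule of drops and rotations in the same 1000 s.

*Comparison with separate drops.* Consider a drop of length $Q$, and neglect $\Lambda$. Any linear unbiased estimate of a constant acceleration, with unknown initial conditions, has the form $\int\ddot Vx\,dt$. Here $\int V\,dt=1$, and $V=\dot V=0$ at both ends. Its variance is

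$$\sigma_a^2=\sigma_0^2\tau_0\int\ddot V^2dt+\frac S2\int V^2dt .$$

At the minimum, $\sigma_0^2\tau_0V^{(4)}+(S/2)V=\sigma_a^2$. This is the equation of a clamped beam on an elastic foundation [Hetényi 1946].

Put $V=(2\sigma_a^2/S)(1-Y)$ and $\lambda^4=S/(8\sigma_0^2\tau_0)$, and measure $t$ from mid-drop. Then $Y$ is the combination of $\cosh\lambda t\cos\lambda t$ and $\sinh\lambda t\sin\lambda t$ that has $Y=1$ and $\dot Y=0$ at the ends. Integrating $Y$ and imposing $\int V\,dt=1$ gives

$$\sigma_a^2=\frac{S}{2Q_e},\qquad Q_e=Q-\frac2\lambda\,\frac{\cosh\lambda Q-\cos\lambda Q}{\sinh\lambda Q+\sin\lambda Q}. \tag{9}$$

For $\lambda Q\ll1$ this becomes $720\,\sigma_0^2\tau_0/Q^5$, the result of Reasenberg and Phillips [2010] with their constant $K=12\sqrt5$. For long drops, each release costs a time $2/\lambda$, which is 150 s here.

With our noise levels, eight 120 s drops give a total $Q_e$ of 33 s, and eight 40 s drops give 0.14 s. Their acceleration errors are respectively 4.7 and 72 times that given by (7). The rest of our gain comes from the TMs. They have low force noise, and they consist wholly of the test substances, whereas the substances make up about half of each SR-POEM mass.

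### 2.2. Instrument design

The TMs are gold-coated coaxial cylinders, made of the alloys used in MICROSCOPE (Table 1). Their lengths are chosen so that both have $I_3/I_1=1.4$, where $I_3$ is the moment of inertia about $\mathbf n$ and $I_1$ is the transverse moment. The spin is therefore stable, and tidal torques precess both at the same rate.

**Table 1.** Test masses.

| | A | B |
|---|---|---|
| Material | Pt–Rh | Ti alloy |
| Form | solid cylinder | open tube |
| Radii (cm) | 4.5 | 9.0 and 12.0 |
| Length (cm) | 5.10 | 17.01 |
| Mass $M$ (kg) | 6.48 | 14.9 |
| Area $\Sigma$ (m$^2$) | 0.0272 | 0.264 |

The housing is a long tube of low-expansion glass with an inner radius of 17 cm and a gold lining. The radial gaps are thus 4.5 and 5 cm, compared with 4 mm in SR-POEM. The caging arms enter along the axis, carry the electrodes used to capture A, and then withdraw. We assume the vacuum of Reasenberg et al. [2012], $10^{-10}$ Torr, and take the gas to be hydrogen at 293 K.

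Such gaps would be impractical with inversions. Turning B end for end in 20 s requires about 0.04 N, or 35 kV on a 0.02 m$^2$ electrode. In contrast, 2 kV removes a release velocity of 30 μm/s in about 3 s.

The payload is spin-balanced so that its CM lies within 50 μm of the housing center. The TMs are placed on the payload's actual spin axis, so no steady centripetal thrust is needed. We require the local masses to be balanced to a static differential acceleration of $3\times10^{-10}$ m s$^{-2}$.

### 2.3. Residual gas and other force noise

Molecular impacts are the largest noise source. Nearby walls can raise the noise power by an order of magnitude, because one molecule then strikes the TM repeatedly [Cavalleri et al. 2009]. We bound this effect for the cylinders of Table 1 in an infinitely long housing. We assume diffuse, fully accommodated reflection and omit the small holes and mirror flats. The surface speed, under 0.1 m/s, is negligible beside the molecular speed.

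The successive wall positions $s$ of a molecule form a Markov chain. Its kernel $K(s,s')$ is the cosine-law view factor, which is symmetric with respect to area. Define $\mu=1/M_A$ on A, $\mu=-1/M_B$ on B, and $\mu=0$ on the housing. A flight from $s$ to $s'$, with direction $\boldsymbol\omega$ and speed $v$, changes the relative velocity along $\mathbf u$ by $m_0vj$. Here $m_0$ is the molecular mass and

$$j(s,s')=[\mu(s')-\mu(s)]\,\boldsymbol\omega\cdot\mathbf u=j(s',s).$$

Let $h(s)=\int Kj\,ds'$. By the symmetry of $j$, this is the mean of $j$ both for flights that leave $s$ and for flights that arrive there. The correlation between two flights $k$ steps apart, integrated over the surfaces, is therefore $(h,K^{k-1}h)$.

At pressure $P$ and temperature $\Theta$, the wall flux is $P/\sqrt{2\pi m_0k_B\Theta}$. The speeds of successive flights are independent, with squared mean $9\pi k_B\Theta/8m_0$ and mean square $4k_B\Theta/m_0$. Summing the correlations gives the low-frequency spectral density

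$$S_{\rm gas}=S_0\left[\frac{32}{9\pi}\iint Kj^2+2\big(h,(1-K)^{-1}h\big)\right],\qquad S_0=\frac{9\pi}4P\sqrt{\frac{m_0k_B\Theta}{2\pi}} . \tag{10}$$

As a check, for normal force on a flat surface in open gas, (10) gives $(8+2\pi)P\sqrt{m_0k_B\Theta/2\pi}$ per unit area. This agrees with Cavalleri et al. [2010].

The second term of (10) has the variational form familiar from reversible chains [Kipnis and Varadhan 1986]:

$$\big(h,(1-K)^{-1}h\big)=\sup_\psi\iint K\left[j(\psi+\psi')-\tfrac12(\psi-\psi')^2\right], \tag{11}$$

where $\psi'=\psi(s')$. By axial symmetry, $h$ is proportional to $\cos\phi$, with the azimuth $\phi$ measured from $\mathbf u$. It suffices to take $\psi=F\cos\phi$ with $F$ independent of $\phi$.

Let $U$ consist of the two concave surfaces, the housing wall and the inner face of B. Let $U^c$ be the remaining surfaces. No two points of $U^c$ see each other, so every flight has at least one end in $U$.

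First consider flights with both ends in $U$, and let $\Delta\phi$ be the change of azimuth. Averaged over rotations about the axis,

$$(\psi-\psi')^2=\tfrac12(F^2+F'^2)-FF'\cos\Delta\phi\ \ge\ \tfrac12(F^2+F'^2)(1-|\cos\Delta\phi|).$$

Hence $\frac12\iint_{U\times U}K(\psi-\psi')^2\ge\gamma\int_U\psi^2$, provided that $\int_UK\,(1-|\cos\Delta\phi|)\,ds'\ge\gamma$ at every point of $U$.

To find $\gamma$, project a ray on the measurement plane, and let $\xi$ be the absolute sine of its angle to the surface normal. Under the cosine law, $\xi$ is uniform on $[0,1]$.

- A ray from the housing with $\xi>1/\sqrt2$ misses both TMs and has $\Delta\phi=2\arccos\xi$. These rays contribute $\int_{1/\sqrt2}^12(1-\xi^2)\,d\xi>0.15$.
- A ray from the inner face of B with $\xi>1/2$ misses A. It may return to B, with $\Delta\phi=2\arccos\xi$. Otherwise it reaches the housing, with $\Delta\phi=\arccos\xi+\arccos(9\xi/17)$, which lies between 58° and 135°. In either case $1-|\cos\Delta\phi|\ge\min[0.29,\,2(1-\xi^2)]$. The integral of this over $1/2<\xi<1$ exceeds 0.13.

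We may therefore take $\gamma=0.13$.

Next consider a flight between $s\in U^c$ and $s'\in U$. Its two orientations contribute to (11)

$$2j(\psi-\psi')-(\psi-\psi')^2+4j\psi'\le j^2+4j\psi' .$$

Collecting the terms linear in $\psi$ on $U$ and completing the square, we obtain

$$\big(h,(1-K)^{-1}h\big)\le\frac12\iint Kj^2+\frac1\gamma\int_U\hat h^2,\qquad \hat h(s)=\int Kwj\,ds',$$

where $w=2$ for $s'\in U^c$ and $w=1$ for $s'\in U$.

Both integrals are controlled by

$$\Sigma_*=(M_A^{-1}+M_B^{-1})^2\Sigma_A+M_B^{-2}\Sigma_B=2.53\times10^{-3}\ \mathrm{m^2\,kg^{-2}} .$$

Averaged over azimuth, $(\boldsymbol\omega\cdot\mathbf u)^2$ is $3/8$ for rays from a curved face and $1/4$ for rays from an end face. Counting both orientations gives $\iint Kj^2\le\frac34\Sigma_*$.

On $U$ the normal is radial. By reflection symmetry, only the radial part of $\boldsymbol\omega$ contributes to $\hat h$, and its mean square is $1/2$. The Cauchy–Schwarz inequality gives

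$$\hat h^2\le\tfrac12\cos^2\!\phi\int Kw^2(\mu'-\mu)^2ds' .$$

In the integral over $U$, a path ending on $U^c$ is counted once with $w^2=4$, and a path within $U$ is counted twice with $w^2=1$. Since $\cos^2\phi$ averages to $1/2$, it follows that $\int_U\hat h^2\le\Sigma_*$. Equation (10) now gives

$$S_{\rm gas}\le S_0\Sigma_*\Big(1.6+\frac2\gamma\Big). \tag{12}$$

With $S_0=1.38\times10^{-31}$ N$^2$ m$^{-2}$ Hz$^{-1}$, we find $S_{\rm gas}^{1/2}\le7.8\times10^{-17}$ m s$^{-2}$ Hz$^{-1/2}$.

Other noise matters only near 0.1 Hz in the instrument frame. We estimate three sources, each in m s$^{-2}$ Hz$^{-1/2}$:

- Independent power fluctuations of $10^{-8}$ W Hz$^{-1/2}$ on each mirror give $1.6\times10^{-17}$.
- A stray potential of 50 mV, fluctuating by 30 μV Hz$^{-1/2}$, acts through a capacitance gradient of about $2\times10^{-10}$ F/m on B and $3\times10^{-11}$ F/m on A. It gives $2.5\times10^{-17}$.
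- The axial actuator, with gain noise $3\times10^{-6}$ Hz$^{-1/2}$ and 1% cross coupling, gives $1\times10^{-17}$.

The total, including gas, is $8.4\times10^{-17}$. The value used in (7) allows 40% more noise power than this.

### 2.4. Laser gauge

Each TM carries four flat mirrors at 90° intervals on its equator. The two sets are staggered by 45°, and A is viewed through holes in B. Each flat forms a cavity with a concave mirror on the housing, whose center of curvature $\mathbf C$ is near the housing center. The cavities are read by tracking frequency gauges and aligned automatically, as in SR-POEM. Auxiliary optical sensors give the axial positions and the angles, so capacitive sensing is off during the drop.

Let a flat have outward normal $\mathbf m$ and lie a distance $d$ from the CM position $\mathbf r_{\rm cm}$. The cavity axis is the line through $\mathbf C$ along $\mathbf m$. For a radius of curvature $\rho$, the cavity length is $\rho-d-\mathbf m\cdot(\mathbf r_{\rm cm}-\mathbf C)$. Half the difference between opposite cavities is therefore

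$$\ell=\mathbf m\cdot(\mathbf r_{\rm cm}-\bar{\mathbf C})+\text{const}, \tag{13}$$

where $\bar{\mathbf C}$ is the midpoint of the two centers of curvature. Uniform expansion cancels in $\ell$. Rotating the readings to common axes and subtracting B from A gives $\mathbf y$, with the noise of one gauge in each component.

The unknown constants in (13) belong to $\mathbf b$ and are removed by (6). The in-plane CM separation is thus measured absolutely, without knowing where each CM lies relative to its mirrors.

Readout errors that repeat with the spin are not removed. Write $R\boldsymbol\epsilon$ for such an error as a constant of size $\epsilon_0$ plus a varying part no larger than $\epsilon_1$. By (5), the acceleration error is at most

$$\|\Lambda\|\epsilon_0+\left[3/(\tau T_e)+\|\Lambda\|\right]\epsilon_1 .$$

We require $\epsilon_0\le0.1$ pm and $\epsilon_1\le3$ fm after correction for measured tilts. The bias is then $0.8\times10^{-19}$.

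### 2.5. TM rotation and payload control

Small relative motions of the TMs and housing change the local forces. Let $q_j$ be the twelve relative coordinates, and let $k_jq_j$ be the resulting acceleration in the instrument frame. After correction with coefficients uncertain by $\delta k_j$, the error is at most $\sum_j|\delta k_j||\langle q_j\rangle|$. Table 2 gives the requirements. Their linear sum corresponds to $1.5\times10^{-19}$ in $\eta$.

**Table 2.** Limits on synchronous motion.

| Coordinates | Number | Synchronous part, each | $\delta k_j$ | Sum ($10^{-19}$ m s$^{-2}$) |
|---|---|---|---|---|
| Controlled translations | 4 | 3 pm | $10^{-8}$ s$^{-2}$ | 1.2 |
| Controlled rotations | 4 | $3\times10^{-11}$ rad | $10^{-9}$ m s$^{-2}$ | 1.2 |
| Free in-plane separation | 2 | 0.5 nm | $3\times10^{-10}$ s$^{-2}$ | 3.0 |
| Free relative tilt | 2 | $5\times10^{-9}$ rad | $3\times10^{-11}$ m s$^{-2}$ | 3.0 |

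For the controlled coordinates, the limits on $\delta k_j$ call for no more than a 10% mass model. Integral action at $\Omega$ in the payload servo removes steady external disturbances, such as drag and Earth's radiation pressure. Take a thruster noise of 0.2 μN Hz$^{-1/2}$, a 500 kg payload, and a servo stiffness of 4 s$^{-2}$. The jitter is then 0.1 nm Hz$^{-1/2}$, and its synchronous part is 2.4 pm rms. With a torque noise of $10^{-7}$ N m Hz$^{-1/2}$ and an inertia of 50 kg m$^2$, the angular figure is $1.2\times10^{-11}$ rad. Through axis errors of $10^{-4}$ rad and offsets of 50 μm, these motions add under 0.03 pm Hz$^{-1/2}$ to the readout.

The free separation consists of a circular motion that is fixed in the instrument frame, and so harmless, and a slow drift. For $\eta=0$, (2) bounds the drift due to release errors by $2.6|\mathbf x_0|+(1500\ \mathrm s)|\dot{\mathbf x}_0|$. Errors of 0.1 nm and 0.3 pm/s keep it below 1 nm, as Table 2 requires. The gauges resolve 4 fm/s in 30 s. A WEP signal large enough to exceed 1 nm would suffer only a fractional error, of order $\delta k\,T^2\sim3\times10^{-4}$ or less.

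The tidal torque precesses each TM at the rate $(1-I_1/I_3)|\mathbf n\times\Gamma\mathbf n|/\Omega$. With $|\mathbf n\times\Gamma\mathbf n|\le10^{-9}$ s$^{-2}$, the total precession is under $5\times10^{-7}$ rad. If the inertia ratios agree to $10^{-3}$, the relative precession is about $10^{-9}$ rad. Residual nutation appears at $1.4\Omega$ in nonrotating axes, where the transform of $W$ has a fourth-order zero.

The spin-averaged coefficients of the free coordinates are measured during descent. A 50 s drop resolves $3\times10^{-16}$ m s$^{-2}$ by (9). Deliberate offsets of 2 μm and $10^{-4}$ rad therefore meet the last two rows of Table 2. The anisotropic parts of these coefficients act at $2\Omega$ in nonrotating axes and are rejected as in (6).

### 2.6. Thermal design and analysis

The flight takes place in Earth's shadow, so the synchronous heat load is Earth's infrared flux, about 170 W m$^{-2}$. The payload has a gold-coated carbon-fiber shroud of radius 0.5 m and emissivity 0.02. For a heat capacity of 1500 J m$^{-2}$ K$^{-1}$, its temperature oscillates by 2 mK. We assume the two isolation stages of Reasenberg et al. [2012], each with a time constant above $10^5$ s. At $\Omega$ they attenuate by a factor of $4\times10^9$, leaving less than $10^{-12}$ K.

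Thermal radiation pressure gives about $5\times10^{-11}$ m s$^{-2}$ per kelvin of temperature difference across the housing. The radiometer effect is much smaller. We allow $10^{-9}$ K, which corresponds to $1\times10^{-20}$ in $\eta$.

### 2.7. Local gravity

Static local gravity is removed by (6), and relative motion of the payload as a whole is covered by Table 2. There remains synchronous motion of its parts.

Let $J_l$ be the mass average of $s^lP_l(\cos\vartheta)$ over a TM, where $s$ and $\vartheta$ are polar coordinates about its CM. Odd orders vanish by symmetry. From Table 1, the differences between the TMs are $|\Delta J_2|=2.93\times10^{-3}$ m$^2$ and $|\Delta J_4|=2.2\times10^{-5}$ m$^4$. For higher orders we use $|\Delta J_l|\le(0.148\ \mathrm m)^l+(0.052\ \mathrm m)^l$.

The second derivatives of $P_l/D^{l+1}$ have norm at most $(l+1)(l+2)/D^{l+3}$. Moving a mass $M$ at distance $D$ by $\delta$ therefore changes the differential acceleration by at most

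$$GM\delta\sum_{l=2,4,\dots}\frac{(l+1)(l+2)|\Delta J_l|}{D^{l+3}} . \tag{14}$$

At $D=0.5$ m the coefficient of $M\delta$ is $1.0\times10^{-10}$ s$^{-2}$ kg$^{-1}$. We require synchronous motion equivalent to no more than $\sum M\delta=10^{-8}$ kg m at that distance, with nearer parts weighted by (14). This gives $1.8\times10^{-19}$ in $\eta$.

We expect the shroud to dominate. With a projected area of 2 m$^2$, it exchanges about 17 J at the spin frequency. For an expansion coefficient of $5\times10^{-7}$ K$^{-1}$, a specific heat of 900 J kg$^{-1}$ K$^{-1}$, and a length of 0.5 m, we estimate $\sum M\delta\approx5\times10^{-9}$ kg m.

### 2.8. Gravity gradient

Equation (4) removes the in-plane gradient to the accuracy with which it is known in the instrument axes. An error of $10^{-4}$ rad in spin phase changes $\Gamma$ by under $3\times10^{-10}$ s$^{-2}$, and this multiplies a separation of at most 1 nm. A spin acceleration below $3\times10^{-11}$ rad s$^{-2}$ adds about $10^{-19}$ m s$^{-2}$. Together these contribute $0.7\times10^{-19}$ to $\eta$.

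The axial separation $z$ of the CMs is not revealed by spin. It produces the acceleration $z\,\mathbf u\cdot\Gamma\mathbf n$, which is not modulated away. We require $|z|\le3$ nm, steady to 0.1 nm. We also require the window average of $\mathbf u\cdot\Gamma\mathbf n$ to be below $2.5\times10^{-10}$ s$^{-2}$. This means pointing $\mathbf n$ within $10^{-4}$ rad of the null direction, computed with Earth's oblateness included. The bias is then $1.5\times10^{-19}$.

Equation (13) provides a way to measure and null $z$ before the drop. If a TM nutates through an angle $\theta$, its reading changes by $\theta\,\mathbf n\cdot(\mathbf r_{\rm cm}-\bar{\mathbf C})$. If the housing tilts, the differential reading gives $\mathbf n\cdot(\bar{\mathbf C}_A-\bar{\mathbf C}_B)$ in the same way. These three lengths determine $z$. With $\theta=2\times10^{-4}$ rad, each is found to 1 nm or better in 25 s. If the lengths are under 10 μm, an angle scale known to $10^{-4}$ adds about 1 nm to each.

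The next order of Earth's field acts on the quadrupole moments. Earth lies in the equatorial plane of each TM, so MacCullagh's formula gives an apparent violation

$$\delta\eta=-\frac{3}{2r^2}\left[\Big(\frac{I_3-I_1}{M}\Big)_B-\Big(\frac{I_3-I_1}{M}\Big)_A\right]\approx-6.5\times10^{-17}. \tag{15}$$

This is calculated and subtracted. Knowing the moments to $10^{-3}$ leaves $0.7\times10^{-19}$.

### 2.9. Magnetic field and cosmic rays

Magnetic force is the largest term in the SR-POEM budget [Patla 2014]. Only the transverse part of Earth's field rotates in our instrument frame. Let $B_1$ be the part that leaks through the shields, and let $B_0$ be the static field inside them. The synchronous acceleration is at most about

$$m_p|\nabla B_1|+\beta\,(B_0|\nabla B_1|+B_1|\nabla B_0|),$$

where $m_p$ and $\beta$ are the permanent moment and the polarizability per unit mass, summed over both TMs.

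We use Patla's moment of $5\times10^{-8}$ A m$^2$ per kilogram for each TM. We estimate $\beta\approx0.3$ A m$^2$ T$^{-1}$ kg$^{-1}$, mostly from eddy currents in B. We require $B_0\le10$ nT, $|\nabla B_0|\le10^{-7}$ T/m, $B_1\le1$ pT, and $|\nabla B_1|\le5\times10^{-12}$ T/m. The bias is then $1.0\times10^{-19}$.

Patla calculates 1 pT and $10^{-11}$ T/m for three shields in a transverse field of 50 μT. Shields large enough for our housing would pass roughly 15 times more field. We therefore add external coils to cancel Earth's field a hundredfold.

Earth's shadow also makes the cosmic-ray flux anisotropic along the vertical, so its momentum mimics the signal. A particle of speed $v$ that deposits energy $dE$ transfers momentum $dE/v$. If Earth subtends a half angle $\theta_E$, the mean direction cosine is $(1-\cos\theta_E)/2\approx0.19$. For a dose rate of 0.4 mGy per day and $v\approx0.85c$, each TM is accelerated by about $6\times10^{-19}g$. The difference between the TMs must be modeled to one third of this, or $2\times10^{-19}$.

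Trapped protons could give a much larger effect and must be avoided. We therefore assume an auroral launch site. At latitude 65° and midwinter midnight, the payload is still in shadow at apogee.

### 2.10. Error budget

Table 3 collects the results. If the systematic terms were added linearly instead of in quadrature, the total would be $1.1\times10^{-18}$. Applying (4) with a horizontal $\mathbf u$ gives a second channel with the same noise and almost no WEP signal. It tests for synchronous errors that are not aligned with the vertical.

**Table 3.** Contributions to $\sigma(\eta)$, in units of $10^{-19}$.

| Source | Section | Value |
|---|---|---|
| Drift of forces and offsets | 2.1 | 0.1 |
| Synchronous readout error | 2.4 | 0.8 |
| Synchronous relative motion | 2.5 | 1.5 |
| Temperature differences | 2.6 | 0.1 |
| Moving local mass | 2.7 | 1.8 |
| In-plane gravity gradient | 2.8 | 0.7 |
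| Axial separation | 2.8 | 1.5 |
| Quadrupole correction | 2.8 | 0.7 |
| Magnetic field | 2.9 | 1.0 |
| Cosmic rays | 2.9 | 2.0 |
| Systematic, root sum square | | 3.8 |
| Statistical | 2.1 | 4.6 |
| **Total** | | **6.0** |

## 3. Conclusion

Replacing the inversions of SR-POEM by a steady spin allows one uninterrupted drop with heavy, widely spaced test masses. With the same class of trajectory, vacuum and laser gauge, the projected uncertainty is $\sigma(\eta)=6\times10^{-19}$. This is about 170 times below the goal of Reasenberg and Phillips [2010] and 17 times below the latest SR-POEM projection. It is also below the STEP goal, and requires neither an orbit nor cryogenics.

The estimator, its drift rejection, the variance formulas and the gas bound are derived for the models stated. The systematic entries follow from requirements on hardware that has not been built. No experiment or simulation is reported. The shroud motion, electrostatic noise, magnetic polarizability and cosmic-ray force are order-of-magnitude estimates, and the gas bound omits holes, electrodes and end walls.

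The main steps still to be demonstrated are release, calibration and settling of the spinning TMs in 225 s, and control of synchronous readout errors at the femtometer level. The larger shields and the thrusters may also make the payload heavier than that of SR-POEM. We have not made a mass budget or selected a launch vehicle.

## References

Armano M et al. 2018 LISA Pathfinder platform stability and drag-free performance, arXiv:1812.05491

Battelier B et al. 2019 Exploring the foundations of the universe with space tests of the equivalence principle, arXiv:1908.11785

Cavalleri A et al. 2009 *Phys. Rev. Lett.* **103** 140601, arXiv:1107.2520

Cavalleri A et al. 2010 *Phys. Lett. A* **374** 3365, arXiv:0907.5375

Hetényi M 1946 *Beams on Elastic Foundation* (Ann Arbor: University of Michigan Press)

Kipnis C and Varadhan S R S 1986 *Commun. Math. Phys.* **104** 1

Lange B 2001 DC cancellation as a method of generating a $t^2$ response and of solving the radial nonobservability problem in a concentric free-falling two-sphere equivalence-principle experiment in a drag-free satellite, arXiv:gr-qc/0005073

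Lorenzini E C et al. 2003 Testing the equivalence principle in an Einstein elevator: detector dynamics and gravity perturbations, *NASA/JPL Workshop on Fundamental Physics in Space* (Oxnard, California)

Nobili A M and Anselmi A 2018 *Phys. Lett. A* **382** 2205, arXiv:1709.02768

Patla B R 2014 Reduction of magnetic perturbation for SR-POEM, arXiv:1406.2934

Preisig H A and Rippin D W T 1993 *Comput. Chem. Eng.* **17** 1

Reasenberg R D and Phillips J D 2010 A weak equivalence principle test on a suborbital rocket, arXiv:1001.4752

Reasenberg R D, Patla B R, Phillips J D and Thapa R 2012 Design and characteristics of a WEP test in a sounding-rocket payload, arXiv:1206.0028

Shinbrot M 1957 *Trans. ASME* **79** 547

Sumner T J et al. 2007 *Adv. Space Res.* **39** 254

Touboul P et al. 2022 *Phys. Rev. Lett.* **129** 121102, arXiv:2209.15487
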